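\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Id{\mathbf{1}}
\def\sP{\mathsf{P}}
\def\sC{\mathsf{C}}
\def\bi{\bar\imath}
\def\bj{\bar\jmath}
\def\la{\lambda}
\def\de{\delta}
\def\ep{\varepsilon}
\def\Ga{\Gamma}
\def\pa{\partial}
\newcommand{\rFs}[5]{\,{}_{#1}F_{#2}\!\left(\genfrac{.}{.}{0pt}{}{#3}{#4}\,;#5\right)}

\title[Matrix-valued Gegenbauer polynomials]
{Connection coefficients and zeros of matrix-valued Gegenbauer polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the connection problem for matrix-valued Gegenbauer polynomials of any
size and any two parameters. Whether we expand matrix in matrix, matrix in scalar
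or scalar in matrix polynomials, each entry of each coefficient is a single
balanced ${}_4F_3$-series. We determine exactly when the expansions have bounded
length and when they are positive. The two formulas of Koelink, Rom\'an and
Zudilin are cases in which the series has one term. We also prove that the zeros
of all entries are real or purely imaginary and that the positive zeros interlace,
and we find the number and the limits of the imaginary zeros.
\end{abstract}

\maketitle

\section{Introduction}

Gegenbauer's connection formula expands the polynomial $C_n^{(\nu)}$ in the
polynomials $C_m^{(\la)}$ for an arbitrary pair of parameters. Its coefficients
are nonnegative when $\nu\ge\la$, and their number stays bounded when $\la-\nu$
is a nonnegative integer. We are concerned with the same circle of facts for the
matrix-valued Gegenbauer polynomials $P_n^{(\nu)}$ of size $2\ell+1$. These were
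introduced by Koelink, de los R\'\i os and Rom\'an \cite{KRR}, who extended the
case $\nu=1$ arising from spherical functions \cite{KvPR}. They remark in
\cite[\S3]{KRR} that the coefficients connecting two members of the family do not
appear to have a simple form, even for an integer shift of the parameter.

Koelink, Rom\'an and Zudilin \cite[Thms.~3.4, 3.6]{KRZ} found two connection
formulas with the scalar polynomials. They expand $C_n^{(\nu)}\Id$ in the
$P_m^{(\nu)}$, and $P_n^{(\nu)}$ in the $C_m^{(\nu+2\ell)}$; a $2\times2$
precursor is due to Pacharoni and Zurri\'an \cite{PZ}. Composing these formulas
with Gegenbauer's gives single sums for other scalar parameters, but only a triple
sum for the connection between $P_n^{(\nu)}$ and $P_m^{(\la)}$. In
Section~\ref{sec:conn} we show that all three problems are solved, for all
$\nu,\la>0$, by one and the same single sum (Theorem~\ref{thm:main}). In this form
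the signs of the coefficients and the exact lengths of the expansions can be read
off (Corollary~\ref{cor:length}). The proof reproves both formulas of \cite{KRZ}
and needs no computer algebra.

The formulas of \cite{KRZ} grew out of experiments with the zeros of individual
entries of $P_n^{(\nu)}$. In the examples reported in \cite[\S6]{KRZ} the zeros
are real or purely imaginary, the real ones interlace, and the imaginary ones move
outwards as $n$ grows. The explanation was left open. In Section~\ref{sec:zeros}
we prove the first two properties for every entry, size, degree and parameter. We
also give a sharp bound for the number of imaginary zeros and find their limits
(Theorem~\ref{thm:zeros}). The third property holds for large $n$ but not for all
$n$, and one reality statement in \cite{KRZ} needs a correction; see
Remark~\ref{rem:examples}. Section~\ref{sec:disc} records what remains open.

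Two ideas are borrowed. In Section~\ref{sec:conn} we use Laplacians written in
terms of inner products, as in the theory of higher spherical polynomials of
Ibukiyama and Zagier \cite{IZ}. In Section~\ref{sec:zeros} we build polynomials
from classical ones by Schur--Szeg\H{o} composition, the method developed for
hypergeometric polynomials by Mart\'\i nez-Finkelshtein, Morales and Perales
\cite{MMP}.

\section{Gegenbauer polynomials}\label{sec:gege}

Throughout $\N=\{0,1,\dots\}$ and $X=2x$. We write $X^{[m]}=X^m/m!$ for $m\in\N$
and $X^{[m]}=0$ for $m<0$. For $\nu>0$ the polynomials
$\sC_n^{(\nu)}=C_n^{(\nu)}/(\nu)_n$ satisfy the classical inverse pair
\begin{equation}\label{eq:scalar}
\sC_n^{(\nu)}(x)=\sum_{h\le n/2}\frac{X^{[n-2h]}}{h!\,(1-\nu-n)_h},\qquad
X^{[n]}=\sum_{h\le n/2}\frac{\sC_{n-2h}^{(\nu)}(x)}{h!\,(\nu+n-2h+1)_h}.
\end{equation}
Besides the Chu--Vandermonde sum and Pfaff's transformation, we need Whipple's
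transformation \cite[Thm.~3.3.3]{AAR}: if $r\in\N$ and $a+b+c-r+1=d+e+f$, then
\begin{multline}\label{eq:whipple}
\rFs43{-r,a,b,c}{d,e,f}{1}\\
=\frac{(e-a)_r(f-a)_r}{(e)_r(f)_r}
\rFs43{-r,\ a,\ d-b,\ d-c}{d,\ a+1-r-e,\ a+1-r-f}{1}.
\end{multline}
Jacobi polynomials are denoted by $J_m^{(\alpha,\beta)}$. Thus
${}_2F_1(-m,m+\alpha+\beta+1;\alpha+1;-u)$ is a multiple of
$J_m^{(\alpha,\beta)}(1+2u)$, and for $\alpha,\beta>-1$ it has $m$ simple zeros in
$(-1,0)$.

Let $N=2\ell\ge1$. Matrices are indexed by $0\le i,j\le N$, and we put $\bi=N-i$,
$\bj=N-j$. For $\nu>0$ the $P_n^{(\nu)}$ are the monic orthogonal polynomials for
the pairing $\int_{-1}^1P\,W^{(\nu)}Q^*\,dx$, where \cite[\S2]{KRR}
\begin{gather*}
W^{(\nu)}(x)_{i,j}=\sum_{k\le\min(i,j)}t_k\,\Lambda_{i,k}(x)\Lambda_{j,k}(x)\,
(1-x^2)^{k+\nu-\frac12},\\
\Lambda_{i,k}=\frac{i!\,C_{i-k}^{(\nu+k)}}{k!\,(2\nu+2k)_{i-k}},\qquad
t_k=\frac{k!\,(\nu)_k(2\nu+N)_k(N+\nu)}{(\nu+\frac12)_k(N-k+1)_k(2\nu+k-1)_k}.
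\end{gather*}
We normalise them as $\sP_n^{(\nu)}=2^nP_n^{(\nu)}/n!$, with leading term
$X^{[n]}\Id$.

By \cite[Thm.~3.2]{KRR} they are eigenfunctions of two differential operators
$D^{(\nu)}$ and $E^{(\nu)}$. Fix a row $i$, and put $f_j=(\sP_n^{(\nu)})_{i,j}$
and $f_{-1}=f_{N+1}=0$. With $\theta=x\,d/dx$, the eigenvalue equations for
$D^{(\nu)}\mp NE^{(\nu)}$ read
\begin{equation}\label{eq:ode}
\begin{aligned}
f_j''+2(j+1)f_{j+1}'&=\bigl((\theta+j)(\theta+j+2\nu)-(n+i)(n+i+2\nu)\bigr)f_j,\\
f_j''+2(\bj+1)f_{j-1}'&=\bigl((\theta+\bj)(\theta+\bj+2\nu)-(n+\bi)(n+\bi+2\nu)\bigr)f_j.
\end{aligned}
\end{equation}
In Section~\ref{sec:zeros} we also use two symmetries. First,
$(P_n^{(\nu)})_{i,j}=(P_n^{(\nu)})_{\bi,\bj}$. Second, $\hat P_n^{(\nu)}=D_n^{(\nu)}P_n^{(\nu)}$
is a symmetric matrix, where $D_n^{(\nu)}$ is diagonal with entries
$\binom Ni(\nu+n)_i/(\nu+n+\bi)_i$; see \cite[Cor.~3.7]{KRZ}.

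\section{The expansions for arbitrary parameters}\label{sec:conn}

For $\nu,\la>0$ we want to determine the matrices in
\begin{equation}\label{eq:MFG}
\sP_n^{(\nu)}=\sum_{k=0}^nM_{k,n}\sP_{n-k}^{(\la)},\quad
\sP_n^{(\nu)}=\sum_{k=0}^nF_{k,n}\sC_{n-k}^{(\la)},\quad
\sC_n^{(\nu)}\Id=\sum_{k=0}^nG_{k,n}\sP_{n-k}^{(\la)}.
\end{equation}
We fix the row $i$ and replace the pair $(j,k)$ by
\begin{equation}\label{eq:rt}
r=\tfrac12(k+i-j),\quad t=\tfrac12(k-i+j),\qquad\text{so that}\quad
k=r+t,\quad j=i-r+t.
\end{equation}
Define $a_{r,t}(s)$ by
\[
\Omega(u,v)=(1-u)^i(1-v)^{\bi}(1-uv)^{s-1}=\sum_{r,t\in\N}a_{r,t}(s)u^rv^t,
\]
and put $a_{r,t}=0$ unless $r,t\in\N$. Then $a_{r,t}=0$ also unless $0\le j\le N$,
and
\begin{equation}\label{eq:a}
a_{r,t}(s)=(-1)^k\sum_{h\ge0}\binom i{r-h}\binom{\bi}{t-h}\frac{(1-s)_h}{h!}.
\end{equation}
We begin with the expansion in monomials.

\begin{lemma}\label{lem:mono}
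Let $s=\nu+n$. Then $(\sP_n^{(\nu)})_{i,j}=\sum_{k=0}^nc_{r,t}X^{[n-k]}$, where
$c_{r,t}=0$ unless $r,t\in\N$, and in that case
\[
c_{r,t}=\frac{a_{r,t}(s)}{(s+i-r)_r\,(s+\bi-t)_t}.
\]
\end{lemma}

\begin{proof}
Expand $f_j$ in this form with unknown $c_{r,t}$. Then \eqref{eq:ode} becomes
\begin{equation}\label{eq:rec}
\begin{aligned}
r(s+i-r)\,c_{r,t}+c_{r-1,t-1}+(j+1)\,c_{r-1,t}&=0,\\
t(s+\bi-t)\,c_{r,t}+c_{r-1,t-1}+(\bj+1)\,c_{r,t-1}&=0.
\end{aligned}
\end{equation}
For $1\le k\le n$ at least one of $r,t$ is positive, while $r<s+i$ and $t<s+\bi$.
Hence \eqref{eq:rec} determines all coefficients from those with $k=0$, where the
claim is true. It remains to check that the stated values satisfy \eqref{eq:rec}.
For these the first relation is equivalent to
\[
r\,a_{r,t}+(s+\bi-t)\,a_{r-1,t-1}+(i-r+t+1)\,a_{r-1,t}=0,
\]
that is, to $(1-u)\Omega_u+v(1-v)\Omega_v+\bigl(i+(s+\bi-1)v\bigr)\Omega=0$. This
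follows by logarithmic differentiation. The second relation follows on
interchanging $(i,r)$ and $(\bi,t)$.
\end{proof}

For $t=r+\de$ with $0\le\de\le\bi$ there is a second useful expression. By Pfaff's
transformation,
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi(w):=\sum_l\binom il\binom{\bi}{l+\de}w^l=\sum_{l=0}^i\chi_l\,w^l(1-w)^{i-l},\\
\chi_l=(-1)^l\binom{\bi}{\de}\frac{(-i)_l(\bi+1)_l}{l!\,(\de+1)_l}>0 .
\end{gathered}
\end{equation}
Since $(-1)^\de a_{r,t}(s)$ is the coefficient of $w^r$ in $(1-w)^{s-1}\psi(w)$,
we get
\begin{equation}\label{eq:hahn}
a_{r,t}(s)=(-1)^t\sum_{l\le\min(r,i)}(-1)^l\chi_l\,\frac{(s+i-r)_{r-l}}{(r-l)!}.
\end{equation}

All connection coefficients will be expressed through
\begin{equation}\label{eq:R}
R_{r,t}(\alpha,\beta,\gamma)=\sum_{h=0}^{\min(r,t)}\frac{(-1)^h}{h!}
\binom i{r-h}\binom{\bi}{t-h}(\alpha)_h(\beta)_h(\gamma)_{r+t-h}
\end{equation}
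with $\alpha+\beta+\gamma=N+2-k$. Under this condition the sum is a multiple of a
balanced ${}_4F_3(1)$, so it is of Racah type.

\begin{lemma}\label{lem:key}
Let $r,t\in\N$ and $0\le j\le N$. As rational functions of $s$ and $\omega$,
\[
\sum_{h\ge0}\frac{(s+i-r)_h(s+\bi-t)_h}{h!\,(\omega)_h}\,a_{r-h,t-h}(s)
=\frac{(-1)^kR_{r,t}(1-s,\,s+N+1-k-\omega,\,\omega)}{(\omega)_r(\omega)_t}.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $t=r+\de$ with $\de\ge0$. Insert \eqref{eq:hahn}, use
$(s+i-r)_h(s+i-r+h)_{r-h-l}=(s+i-r)_{r-l}$, and sum over $h$ by Chu--Vandermonde.
The left-hand side becomes
\[
(-1)^t\sum_l(-1)^l\chi_l\,
\frac{(s+i-r)_{r-l}\,(\omega-s-\bi+t)_{r-l}}{(r-l)!\,(\omega)_{r-l}}.
\]
Put $f=s+\bi+1-k-\omega$. By $(z)_{r-l}=(-1)^l(z)_r/(1-z-r)_l$ this equals
\[
(-1)^k\binom{\bi}\de\frac{(s+i-r)_r(f)_r}{r!\,(\omega)_r}
\rFs43{-r,\ -i,\ \bi+1,\ 1-\omega-r}{\de+1,\ 1-s-i,\ f}{1}.
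\]
The series is balanced, and \eqref{eq:whipple} turns the expression into
\[
\frac{(-1)^k}{(\omega)_r}\binom{\bi}\de\binom{s-1}r(f+i)_r
\rFs43{-r,\ -i,\ \de-\bi,\ \omega+t}{\de+1,\ s-r,\ 1-r-f-i}{1}.
\]
This is the right-hand side, with \eqref{eq:R} summed in the order
$h=r,r-1,\dots,0$.
\end{proof}

The next lemma reduces the matrix-to-matrix problem to a sum of this shape. We put
\begin{equation}\label{eq:UV}
\begin{gathered}
s=\nu+n,\qquad \sigma=\la+n-k+1,\\
U=(s+i-r)_r(s+\bi-t)_t,\qquad V=(\sigma+j)_r(\sigma+\bj)_t.
\end{gathered}
\end{equation}
For $r,t\in\N$ and $k\le n$ these four numbers are positive.

\begin{lemma}\label{lem:M}
The entry $(M_{k,n})_{i,j}$ vanishes unless $r,t\in\N$. In that case, with
$\kappa=\nu-\la$,
\[
(M_{k,n})_{i,j}=\frac{(-1)^k(\kappa)_r}{V}
\sum_{h=0}^{\min(r,t)}\frac{(\kappa+h)_{t-h}}{h!}\,c_{r-h,t-h}.
\]
\end{lemma}

\begin{proof}
Encode the $i$-th row of $\sP_n^{(\nu)}$ as the polynomial
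\[
\Phi^\nu_{n,i}=\sum_{r,t}c_{r,t}\,y^rz^tX^{[n-k]}p^jq^{\bj}
\]
in $y,z,X,p,q$. Here the sum is over the $r,t\in\N$ with $k\le n$ and
$0\le j\le N$. By \eqref{eq:rec}, it is annihilated by both operators
\begin{align*}
\Delta_1^\nu&=(y\pa_y+X\pa_X+p\pa_p+\nu+1)\pa_y+z\pa_X^2+q\pa_p\pa_X,\\
\Delta_2^\nu&=(z\pa_z+X\pa_X+q\pa_q+\nu+1)\pa_z+y\pa_X^2+p\pa_q\pa_X.
\end{align*}
The polynomials $y^rz^t\Phi^\la_{n-k,j}$ are related to the monomials
$y^rz^tX^{[n-k]}p^jq^{\bj}$ by a unitriangular matrix. Hence
\begin{equation}\label{eq:hom}
\Phi^\nu_{n,i}=\sum_{r,t}m_{r,t}\,y^rz^t\,\Phi^\la_{n-k,j}
\end{equation}
for some $m_{r,t}$, with the same range of summation. Setting $y=z=1$ shows that
$m_{r,t}=(M_{k,n})_{i,j}$ and that all other entries vanish.

We apply $(\Delta_2^\la)^t(\Delta_1^\la)^r$ to \eqref{eq:hom} and then set
$y=z=0$. The operator $\Delta_1^\la$ commutes with multiplication by $z$. Moreover
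$\Phi^\la_{m,j}$ is an eigenfunction of $2y\pa_y+X\pa_X+p\pa_p$ with eigenvalue
$m+j$, so
\[
\Delta_1^\la(y^l\Phi^\la_{m,j})=l(l+\la+m+j)\,y^{l-1}\Phi^\la_{m,j}.
\]
The analogous statements hold for $\Delta_2^\la$, with $z,\bj$ in place of $y,j$.
So only one term survives on the right, and it gives
$r!\,t!\,Vm_{r,t}X^{[n-k]}p^jq^{\bj}$.

On the left write $\Phi=\Phi^\nu_{n,i}$ and
$\Phi_{h,a,b}=\pa_X^{2h}\pa_y^a\pa_z^b\Phi$. From
$\pa_y\Delta_1^\mu=\Delta_1^{\mu+1}\pa_y$ and
$\Delta_1^\la=\Delta_1^\mu+(\la-\mu)\pa_y$ we obtain
$(-\Delta_1^\la)^r\Phi=(\kappa)_r\Phi_{0,r,0}$. Similarly, the relations
\[
\pa_z\Delta_2^\mu=\Delta_2^{\mu+1}\pa_z,\qquad
\pa_X\Delta_2^\mu=\Delta_2^{\mu+1}\pa_X,\qquad
\pa_y\Delta_2^\mu=\Delta_2^\mu\pa_y+\pa_X^2
\]
give $-\Delta_2^\la\Phi_{h,a,b}=(\kappa+2h+b)\Phi_{h,a,b+1}+a\,\Phi_{h+1,a-1,b}$.
Induction on $t$, using $h\binom th=(t+1-h)\binom t{h-1}$, yields
\[
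(-\Delta_2^\la)^t\Phi_{0,r,0}
=\sum_{h=0}^{\min(r,t)}\binom th\frac{r!}{(r-h)!}(\kappa+h)_{t-h}\,\Phi_{h,r-h,t-h}.
\]
At $y=z=0$ we have
$\Phi_{h,r-h,t-h}=(r-h)!\,(t-h)!\,c_{r-h,t-h}X^{[n-k]}p^jq^{\bj}$. Comparing the
two sides proves the lemma.
\end{proof}

\begin{thm}\label{thm:main}
Let $\nu,\la>0$ and $0\le k\le n$, and use the notation \eqref{eq:rt},
\eqref{eq:R}, \eqref{eq:UV}. The $(i,j)$-entries of the matrices in \eqref{eq:MFG}
vanish unless $r,t\in\N$, and in that case
\begin{align}
(M_{k,n})_{i,j}&=\frac{R_{r,t}(1-s,\ \sigma+N,\ \nu-\la)}{U\,V},\label{eq:M}\\
(F_{k,n})_{i,j}&=(-1)^k\,\frac{R_{r,t}(1-s,\ \nu+N-\la,\ \sigma)}
{U\,(\sigma)_r(\sigma)_t},\label{eq:F}\\
(G_{k,n})_{i,j}&=\frac{R_{r,t}(\sigma+N,\ \nu-\la,\ 1-s)}
{V\,(1-s)_r(1-s)_t}.\label{eq:G}
\end{align}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:mono},
$Uc_{r-h,t-h}=(s+i-r)_h(s+\bi-t)_h\,a_{r-h,t-h}(s)$. So Lemma~\ref{lem:key}
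evaluates $\sum_hc_{r-h,t-h}/(h!\,(\omega)_h)$. Taking $\omega=\kappa$ in
Lemma~\ref{lem:M} gives \eqref{eq:M}, first for $\kappa\notin-\N$ and then for all
$\kappa$ by continuity. Lemma~\ref{lem:mono} and the second formula in
\eqref{eq:scalar} give $(F_{k,n})_{i,j}=\sum_hc_{r-h,t-h}/(h!\,(\sigma)_h)$. Taking
$\omega=\sigma$ proves \eqref{eq:F}.

Now let $\nu\to\infty$ in \eqref{eq:M}, with $\la$ fixed. By Lemma~\ref{lem:mono}
we have $\sP_n^{(\nu)}\to X^{[n]}\Id$, and
$(-1)^h(1-s)_h(\kappa)_{k-h}/U\to1$. In view of \eqref{eq:a} we obtain
\[
X^{[n]}\Id=\sum_kB_{k,n}\sP^{(\la)}_{n-k},\qquad
(B_{k,n})_{i,j}=\frac{(-1)^ka_{r,t}(\tilde s)}V,\qquad \tilde s=1-\sigma-N.
\]
The first formula in \eqref{eq:scalar} gives
$G_{k,n}=\sum_hB_{k-2h,n-2h}/(h!\,(1-s)_h)$. Replacing $(n,r,t)$ by
$(n-2h,r-h,t-h)$ leaves $\sigma$ and $j$ unchanged, and it divides $V$ by
$(\tilde s+\bi-t)_h(\tilde s+i-r)_h$. Therefore
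\[
(G_{k,n})_{i,j}=\frac{(-1)^k}V\sum_h
\frac{(\tilde s+i-r)_h(\tilde s+\bi-t)_h}{h!\,(1-s)_h}\,a_{r-h,t-h}(\tilde s).
\]
Lemma~\ref{lem:key}, with $(\tilde s,1-s)$ in place of $(s,\omega)$, gives
\eqref{eq:G}.
\end{proof}

For $\la=\nu+N$ in \eqref{eq:F} and for $\la=\nu$ in \eqref{eq:G} only the term
$h=0$ remains, and we find
\begin{equation}\label{eq:KRZ}
(F_{k,n})_{i,j}=\binom ir\binom{\bi}t\frac{(-1)^k(\sigma)_k}{U(\sigma)_r(\sigma)_t},
\qquad
(G_{k,n})_{i,j}=\binom ir\binom{\bi}t\frac{(1-s)_k}{V(1-s)_r(1-s)_t},
\end{equation}
respectively. After passing to $\hat P_n^{(\nu)}$ and $C_n^{(\nu)}$, these are
Theorems 3.6 and 3.4 of \cite{KRZ}.

Call the \emph{length} of an expansion in \eqref{eq:MFG} the supremum of those $k$
for which the $k$-th coefficient is nonzero for some $n$.

\begin{cor}\label{cor:length}
\textup{(i)} The expansions with coefficients $M$ and $G$ have finite length if and
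only if $K=\la-\nu\in\N$. The lengths are then $2K$ and $N+2K$, respectively. The
expansion with coefficients $F$ has finite length if and only if
$K=\la-\nu-N\in\N$, and the length is then $N+2K$.

\textup{(ii)} All $M_{k,n}$ have nonnegative entries if and only if $\nu\ge\la$,
and the same holds for the $G_{k,n}$. All $(-1)^kF_{k,n}$ have nonnegative entries
if and only if $\la\le\nu+N$.
\end{cor}

\begin{proof}
We have $(-1)^h(1-s)_h>0$ for $h\le n$. So the $h$-th terms of the entries of
$M_{k,n}$, $(-1)^kF_{k,n}$ and $G_{k,n}$ are positive multiples of
$\binom i{r-h}\binom{\bi}{t-h}$ times
\[
(\nu-\la)_{k-h},\qquad(\nu+N-\la)_h,\qquad(\nu-\la)_h,
\]
respectively. This gives sufficiency in (ii). A nonzero term has $k\le2(k-h)$ and
$k\le N+2h$, which gives the upper bounds for the lengths.

In the $(0,0)$-entry only $h=r=t$ contributes. This proves necessity in (i) and
(ii), and it shows that the length $2K$ is attained for $M$. For $F$ and $G$ take
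$r=i+K$ and $t=\bi+K$; then exactly the term $h=K$ is nonzero.
\end{proof}

In particular, the shift by $2\ell$ in \cite{KRZ} is the smallest one for which
$P_n^{(\nu)}$ has a scalar expansion of finite length.

\section{Zeros of the entries}\label{sec:zeros}

Fix an entry $(i,j)$ and put
\[
d=\min(i,j,\bi,\bj),\qquad\de=|i-j|,\qquad\ep=|N-i-j|.
\]
Then $N=2d+\de+\ep$, and $d+1$ is the \emph{echelon} of the entry in the
terminology of \cite{KRZ}. By the symmetries in Section~\ref{sec:gege} we may
assume $i=d$ and $j=d+\de$. From now on
\[
f_n=(-1)^\de(\sP_n^{(\nu)})_{i,j},\qquad L=n-\de,\qquad A=s+d,\qquad B=s+d+\ep,
\]
with $s=\nu+n$. We assume $L\ge0$, since otherwise $f_n=0$. The symbol $\doteq$
means equality up to a positive factor independent of the variable.
Lemma~\ref{lem:mono} and \eqref{eq:hahn} give
\begin{align}
f_n&\doteq\sum_{r\le L/2}\Ga(B-r)
\Bigl(\sum_{l\le\min(r,d)}\chi_l\,\Ga(A-l)\frac{(-1)^{r-l}}{(r-l)!}\Bigr)X^{[L-2r]}
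\label{eq:f1}\\
&\doteq\sum_{r\le L/2}(-1)^r\frac{\Ga(B-r)}{r!}\,Q(r)\,X^{[L-2r]},\label{eq:f2}
\end{align}
where
\[
Q(r)=\rFs32{-d,\ d+\de+\ep+1,\ -r}{\de+1,\ 1-A}{1}
\]
is the Hahn polynomial $Q_d(r;\de,\ep,A-1)$. Note also that
$\chi(u)=\sum_l\chi_lu^l\doteq J_d^{(\de,\ep)}(1+2u)$.

For a real-rooted polynomial $p$ let $Z_1(p)\ge Z_2(p)\ge\cdots$ be its zeros. If
$\deg p=m$ and $\deg g=m-1$, we say that $g$ \emph{interlaces} $p$ when both are
real-rooted and $Z_k(p)\ge Z_k(g)\ge Z_{k+1}(p)$ for all $k<m$. For positive
leading coefficients, the poles of $p/g$ are then simple with negative residues.
We use two classical results; see \cite[\S2]{MMP} and \cite{RS}.
\begin{itemize}
\item (Hermite--Kakeya--Obreschkoff) $g$ interlaces $p$ if and only if $p+cg$ is
real-rooted for every real $c$.
\item (Schur--Szeg\H{o}) Let $T\colon v^k\mapsto\gamma_kv^k$ act on polynomials of
degree at most $m$. If its \emph{symbol} $\sum_k\binom mk\gamma_kv^k$ has only
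negative zeros, then $T$ maps real-rooted polynomials to real-rooted ones or to
zero. Polynomials and symbols of degree less than $m$ are included by taking
limits.
\end{itemize}
The following refinements are essentially known; compare \cite{KS} for (a) and
\cite[\S4]{AFPU} for (c). We include the short proof.

\begin{lemma}\label{lem:T}
Suppose that $\gamma_0>0$ and that the symbol of $T$ has $m$ simple negative zeros.
Let $p,g$ be real-rooted of degrees $m$ and $m-1$.
\begin{enumerate}
\item[(a)] If $\pi\neq0$ is real-rooted of degree at most $m$, then the nonzero
zeros of $T\pi$ are simple.
\item[(b)] If $g$ interlaces $p$, then $Tg$ interlaces $Tp$, and they have no
common zero other than $0$.
\item[(c)] If $Z_k(p)\ge Z_k(g)$ for all $k<m$, then $Z_k(Tp)\ge Z_k(Tg)$ for all
$k<m$, with equality only if both sides are $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The hypothesis on $T$ is stable under small real changes of the $\gamma_k$. If
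$v^k$ occurs in $\pi$, then $T\pi+cv^k$ is therefore real-rooted for small $c$ of
either sign. This is impossible if $T\pi$ has a multiple zero other than $0$.

(b) Each $T(p+cg)$ is real-rooted, so $Tg$ interlaces $Tp$. A common nonzero zero
would be a multiple zero of some $T(p+cg)$, contrary to (a).

(c) Let $\pi$ be monic and real-rooted of degree $m-1$. By (b), the function
$T(v\pi)/T\pi$ increases between its poles. Hence the ordered zeros of
$T((v-c)\pi)$ are nondecreasing in $c$. Take $\tilde p=(v-c)g$ with $c$ smaller
than all zeros of $p$ and $g$. We can pass from $\tilde p$ to a multiple of $p$ by
moving one zero at a time to the right. Thus
$Z_k(Tp)\ge Z_k(T\tilde p)\ge Z_k(Tg)$, and (b) applies to the last inequality.
\end{proof}

Let $L\ge2$, and write $L=2m-\eta$ with $\eta\in\{0,1\}$. Define
\begin{gather*}
p(v)=\sum_{l=0}^d\chi_l\,\Ga(A-l)(v-1)^{[m-l]},\qquad
g(v)=\sum_{l=0}^d\chi_l\,\Ga(A-1-l)(v-1)^{[m-1-l]},\\
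\Theta=2v\frac d{dv}+1-\eta,\qquad
T\colon v^k\mapsto\frac{\Ga(B-m+k)}{(\frac32-\eta)_k}\,v^k .
\end{gather*}
Since $(2k+1-\eta)!=4^kk!\,(\frac32-\eta)_k$, comparing coefficients with
\eqref{eq:f1} for $n$ and for $n-1$ shows that
\begin{equation}\label{eq:fT}
x^\eta f_n(x)\doteq(T\Theta p)(x^2),\qquad
x^{\eta-1}f_{n-1}(x)\doteq(Tg)(x^2).
\end{equation}
The symbol of $T$ is a positive multiple of
$J_m^{(\frac12-\eta,\,B-L-\frac32)}(1+2v)$. As $B-L=\nu+d+\de+\ep>1$,
Lemma~\ref{lem:T} applies to $T$.

For real-rooted $\pi$ with $\Theta\pi\ne0$, the partial fraction expansion of
$\Theta\pi/(v\pi)=2\pi'/\pi+(1-\eta)/v$ has nonnegative coefficients. Hence
\begin{equation}\label{eq:rolle}
\Theta\pi\ \text{ is real-rooted and interlaces }\ v\pi.
\end{equation}

\begin{lemma}\label{lem:pg}
The polynomial $g$ interlaces $p$, and $Z_k(\Theta p)\ge Z_k(g)$ for all $k<m$.
\end{lemma}

\begin{proof}
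Let $S\colon u^l\mapsto\Ga(A-l)u^l/(m-l)!$ act on polynomials of degree at most
$d+1$, where $1/(m-l)!=0$ for $l>m$. Then $p+cg$ is the value of
$u^{-m}S\bigl((1+cu)\chi(u)\bigr)$ at $u=1/(v-1)$. With $K=\min(m,d+1)$, the
symbol of $S$ is a positive multiple of
\[
u^K\rFs21{-K,\ A-K}{|m-d-1|+1}{-\frac1u}
\doteq u^KJ_K^{(|m-d-1|,\ s-m-2)}\Bigl(1+\frac2u\Bigr).
\]
We have $s-m-2>-1$, because $n\ge L\ge m+1$. So the symbol has only negative
zeros. Since $(1+cu)\chi(u)$ is real-rooted, so is $p+cg$, and $g$ interlaces $p$.
As $g$ has nonnegative coefficients in powers of $v-1$, its zeros are at most $1$.

Let $\#_c$ count zeros in $[c,\infty)$ with multiplicity. The second assertion
says that $\#_c(\Theta p)\ge\#_c(g)$ for all $c$. For $c\le0$, \eqref{eq:rolle}
gives
\[
\#_c(\Theta p)\ge\#_c(vp)-1=\#_c(p)\ge\#_c(g).
\]
For $c>0$ we use $p'=(v-1)g'+(A-m)g$, which gives
\[
\frac{\Theta p}g=2v(v-1)\frac{g'}g+2(A-m)v+(1-\eta)\frac pg .
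\]
The positive poles of this function lie in $(0,1]$. They are therefore simple with
negative residues. The function also tends to $+\infty$ as $v\to+\infty$. So it
has a zero between any two consecutive positive poles, and one to the right of the
last. Thus it has at least as many zeros as poles in $[c,\infty)$.
\end{proof}

Let $\zeta_1>\dots>\zeta_e$ be the positive zeros of the Jacobi polynomial
$J_d^{(\de,\ep)}$. They depend on the position of the entry, but not on $n$
or~$\nu$.

\begin{thm}\label{thm:zeros}
Let $\nu>0$ and $n\ge\de$.
\begin{enumerate}
\item[(i)] Every nonzero zero of $f_n$ is simple. It is either purely imaginary, or
real and in $(-1,1)$.
\item[(ii)] For $n>\de$, $f_n$ has as many positive zeros as $f_{n-1}$, or one more.
These zeros interlace strictly:
$x_{n,1}>x_{n-1,1}>x_{n,2}>x_{n-1,2}>\cdots$.
\item[(iii)] The number $e_n$ of pairs of nonzero imaginary zeros of $f_n$ is the
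number of sign changes in $Q(0),Q(1),\dots,Q(\lfloor L/2\rfloor)$, zero terms
being omitted. We have $e_n\le e$ for all $n$, and $e_n=e$ for all large $n$.
\item[(iv)] For large $n$ the nonzero imaginary zeros are
$\pm\sqrt{-1}\,\xi_{n,k}$, $1\le k\le e$, where
\[
\xi_{n,k}=\frac1{\sqrt{1-\zeta_k^2}}
\Bigl(\zeta_k-\frac{\nu+\ell-1}n+O(n^{-2})\Bigr).
\]
Each sequence $(\xi_{n,k})_n$ is eventually strictly increasing.
\end{enumerate}
\end{thm}

\begin{proof}
In (i) and (ii) we may assume $L\ge2$.

(i) By Lemma~\ref{lem:pg}, \eqref{eq:rolle} and Lemma~\ref{lem:T}(a), the
polynomial $T\Theta p$ is real-rooted and its nonzero zeros are simple. By
\eqref{eq:fT}, the nonzero zeros of $f_n$ are thus simple, and real or purely
imaginary. Next, \eqref{eq:KRZ} can be written as
\begin{equation}\label{eq:fC}
f_n\doteq\sum_{r\le\min(d,L/2)}\binom ir\binom{\bi}{r+\de}\rho_r\,C_{L-2r}^{(\nu+N)},
\end{equation}
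where
\[
\rho_r=\frac{(s+N-\de-2r)\,\Ga(A-r)\Ga(B-r)}{\Ga(s+N+1-r)\Ga(s+N+1-\de-r)}>0 .
\]
So $f_n>0$ on $[1,\infty)$, and by parity the real zeros lie in $(-1,1)$.

(ii) By \eqref{eq:fT}, the numbers $x_{n,k}^2$ and $x_{n-1,k}^2$ are the positive
ones among $Z_k(T\Theta p)$ and $Z_k(Tg)$, respectively. If $x_{n-1,k}$ exists,
Lemmas~\ref{lem:pg} and \ref{lem:T}(c) show that $x_{n,k}$ exists and is larger.

Suppose now that $x_{n,k+1}$ exists. Every $\Theta(p+cg)$ is real-rooted, so
$\Theta g$ interlaces $\Theta p$. The operators $T$ and $\Theta$ commute, so
\eqref{eq:rolle} and Lemma~\ref{lem:T}(b) give
\[
Z_k(v\,Tg)\ge Z_k(T\Theta g)>Z_{k+1}(T\Theta p)=x_{n,k+1}^2>0.
\]
Hence $x_{n-1,k}$ exists and exceeds $x_{n,k+1}$.

(iii) Descartes' rule of signs is exact for real-rooted polynomials. So the first
assertion follows from (i) and \eqref{eq:f2}. In particular, $e_n$ is at most the
number of zeros of $Q$ in $(0,L/2)$. We bound this number by comparing Jacobi
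matrices, and we may assume $d\ge1$.

Put $\mu_l=l+\frac12(\de+\ep)$ and $\tau=s+\ell$. The zeros of $J_d^{(\de,\ep)}$
are the eigenvalues of a symmetric tridiagonal matrix $\mathcal J$, indexed by
$0\le l<d$. Its diagonal entries are
\[
b_l=\frac{\ep^2-\de^2}{4\mu_l(\mu_l+1)}\qquad(b_l=0\text{ if }\de=\ep).
\]
By \cite[\S9.5]{KLS} the Hahn polynomials satisfy
$-rQ_l=\alpha_lQ_{l+1}-(\alpha_l+\beta_l)Q_l+\beta_lQ_{l-1}$, where
$\alpha_l=\alpha_l^0(\tau-\mu_l-1)$, $\beta_l=\beta_l^0(\tau+\mu_l)$ and
\[
\alpha_l^0=\frac{(l+\de+1)(l+\de+\ep+1)}{(2\mu_l+1)(2\mu_l+2)},\qquad
\beta_l^0=\frac{l(l+\ep)}{2\mu_l(2\mu_l+1)},\qquad\beta^0_0=0 .
\]
Here $\alpha_l^0,\beta_l^0$ are the corresponding coefficients for the polynomials
$J_l^{(\de,\ep)}(1-2u)/J_l^{(\de,\ep)}(1)$. One checks that
\[
\alpha_l+\beta_l=\tau(\alpha_l^0+\beta_l^0)-\tfrac12(\de+1),\qquad
\alpha_{l-1}\beta_l=(\tau^2-\mu_l^2)\,\alpha_{l-1}^0\beta_l^0 .
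\]
Let $\tilde{\mathcal J}$ arise from $\mathcal J$ by multiplying the entries
$(l-1,l)$ and $(l,l-1)$ by $\omega_l=(1-\mu_l^2/\tau^2)^{1/2}$. Then the
eigenvalues of $\tilde{\mathcal J}$ are the numbers $1-(2r+\de+1)/\tau$, with $r$ a
zero of $Q$. A zero $r<L/2$ gives an eigenvalue larger than
$c=(\nu+\ell-1)/\tau$.

Let $\Sigma$ be the diagonal matrix with entries $\Sigma_0=1$ and
$\Sigma_l=1/(\omega_l\Sigma_{l-1})$. As $\omega_l$ decreases with $l$, induction
gives $1\le\Sigma_l\le1/\omega_l$. The matrix
$\mathcal J-\Sigma(\tilde{\mathcal J}-c\Id)\Sigma$ is diagonal, with entries
$\Sigma_l^2\bigl(c-b_l(1-\Sigma_l^{-2})\bigr)$. These entries are positive, because
$0\le1-\Sigma_l^{-2}\le\mu_l^2/\tau^2$ and $\tau>\nu+\ell-1>\ep/2$ imply
\[
b_l(1-\Sigma_l^{-2})\le\frac{\ep^2}{4\tau^2}<c .
\]
By Sylvester's law of inertia, $\tilde{\mathcal J}-c\Id$ has at most as many
positive eigenvalues as $\mathcal J$. Thus $e_n\le e$. Equality for large $n$ is
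shown in the proof of (iv).

(iv) Write $x=\frac12(z+z^{-1})$ with $|z|>1$, and put $w=z^{-2}$. By Darboux's
method \cite[\S8.21]{Sz}, $m^{1-\la}z^{-m}C_m^{(\la)}(x)$ has a complete asymptotic
expansion in powers of $1/m$, locally uniformly in $0<|w|<1$. Its coefficients are
holomorphic, and the first is $(1-w)^{-\la}/\Ga(\la)$. Hence
$C^{(\nu+N)}_{L-2r}/C^{(\nu+N)}_L$ has a complete expansion that starts with
$w^r\bigl(1-2r(\nu+N-1)/n\bigr)$. The quotient $\rho_r/\rho_0$ is rational in $n$
and equals $1+rN/n+O(n^{-2})$. So \eqref{eq:fC} gives
\[
\frac{f_n(x)}{C_L^{(\nu+N)}(x)}\doteq
\psi(w)-\frac{2(\nu+\ell-1)}n\,w\psi'(w)+\frac{\tilde\psi(w)}{n^2}+O(n^{-3}),
\]
with $\psi$ as in \eqref{eq:psi} and $\tilde\psi$ holomorphic.

By \eqref{eq:psi}, $\psi(w)\doteq(1-w)^dJ_d^{(\de,\ep)}\bigl(\frac{1+w}{1-w}\bigr)$.
Its zeros in the unit disc are the simple zeros
$w_k=(\zeta_k-1)/(\zeta_k+1)<0$. For large $n$, Rouch\'e's theorem gives exactly
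one zero of the left-hand side near each $w_k$. This zero is real by symmetry, and
it has the form
\[
w_{n,k}=w_k\Bigl(1+\frac{2(\nu+\ell-1)}n+\frac{c_k}{n^2}+O(n^{-3})\Bigr)
\]
for some constant $c_k$. It corresponds to a pair of imaginary zeros of $f_n$ with
$\xi_{n,k}=\frac12(|w_{n,k}|^{-1/2}-|w_{n,k}|^{1/2})$. Together with $e_n\le e$
this shows that $e_n=e$, and the stated expansion follows. Finally, if $e\ge1$ then
$\ell\ge1$, and
\[
\xi_{n+1,k}-\xi_{n,k}=\frac{\nu+\ell-1}{n^2\sqrt{1-\zeta_k^2}}+O(n^{-3})
\]
is positive for large $n$.
\end{proof}

\begin{cor}\label{cor:real}
For any $\nu>0$, the entry $(P_n^{(\nu)})_{i,j}$ has only real zeros for all
$n\ge\de$ if and only if $J_d^{(\de,\ep)}$ has no positive zero. For $d=1$ this
means $|N-i-j|\le|i-j|$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:zeros}(i) and (iii). The zero of $J_1^{(\de,\ep)}$ is
$(\ep-\de)/(\de+\ep+2)$.
\end{proof}

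\begin{remark}\label{rem:examples}
Lemma~\ref{lem:mono} gives
\begin{align*}
(P_2^{(\nu)})_{i,i}&=x^2+\frac{i\bi-\nu-1}{2(\nu+i+1)(\nu+\bi+1)},\\
(P_3^{(\nu)})_{i,i}&=x^3+\frac{3(i\bi-\nu-2)}{2(\nu+i+2)(\nu+\bi+2)}\,x .
\end{align*}
Take $\ell=2$ and $\nu=1$.

(i) The middle entries are $x^2+\frac1{16}$ and $x(x^2+\frac3{50})$. So the
imaginary zero moves inwards from $n=2$ to $n=3$, and the word `eventually' cannot
be dropped from Theorem~\ref{thm:zeros}(iv). For this entry $\zeta_1=1/\sqrt3$, so
the limiting constant observed in \cite[\S6]{KRZ} is $1/\sqrt2$.

(ii) We have $(P_2^{(1)})_{1,1}=x^2+\frac1{30}$. This contradicts the assertion in
\cite[\S6]{KRZ} that entries of the second echelon have only real zeros. The
argument there overlooks that a positive combination of two consecutive Jacobi
polynomials may vanish to the left of $-1$. Corollary~\ref{cor:real} is the
corrected statement.
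\end{remark}

\section{Discussion}\label{sec:disc}

When $2\nu+2$ is an integer, the operators in the proof of Lemma~\ref{lem:M} have
a geometric meaning. Take $u,v,w\in\mathbb C^{2\nu+2}$ with $w\cdot w=0$, and put
$y=u\cdot u$, $z=v\cdot v$, $x=u\cdot v$, $p=u\cdot w$ and $q=v\cdot w$. Then
$4\Delta_1^\nu$ and $4\Delta_2^\nu$ are the Laplacians in $u$ and in $v$. The rows
of $P_n^{(\nu)}$ are thus polynomials of the kind studied in \cite{IZ}, for three
vectors of which one is isotropic, and \eqref{eq:M} describes a change of
dimension.

One question on the zeros remains. Theorem~\ref{thm:zeros} bounds the number of
imaginary zeros for every $n$, but it locates them only for large $n$. We have not
been able to decide whether they always move outwards under the step
$n\mapsto n+2$. This would give the bound
$\xi_{n,k}<\zeta_k/\sqrt{1-\zeta_k^2}$ in all degrees.

\end{document}
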